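\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{An elementary proof of the large-market limits\\ of fee mechanisms with multiple concurrent proposers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Elementary limits for MCP TFMs}
\institute{}
\maketitle

\begin{abstract}
This paper gives a simpler proof of the main theorem of Milionis and Babel on transaction fee mechanisms with multiple concurrent proposers.
The theorem identifies the large-market limit of every symmetric atomless equilibrium sequence under two payment rules, pay-per-inclusion and pay-once.
For pay-per-inclusion, we count twice the bids that one proposer sees and then apply a single payoff inequality.
For pay-once, the original proof establishes convergence of a random clearing price, separately rules out vanishing bids, and uses two large-deviation arguments for the users who are almost never included.
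We replace all of these steps by two second-moment estimates.
The theorem is proved in full, including unbounded values, value distributions with gaps, and arbitrary feasible off-path beliefs.
\end{abstract}

\section{Introduction}

In a blockchain with multiple concurrent proposers (MCP), several proposers fill their parts of a block at once, so a transaction may be included more than once.
The transaction fee mechanism (TFM) decides who pays for the copies.
Under \emph{pay-per-inclusion} (PPI), the user pays her bid for each copy.
Under \emph{pay-once}, she pays it a single time and the including proposers share it.
Milionis and Babel~\cite{MB} determined the limiting equilibrium outcome of both rules as the number of users grows at fixed relative capacity.
We reprove their theorem~\cite[Theorem 3.1]{MB} by elementary means.

\subsection{Our contributions}

The limits are easy to guess by treating users as price takers.
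Under pay-once, two things stand between this guess and a proof.
First, proposers may hold beliefs that punish unexpected bids, so a user cannot in general buy her preferred inclusion probability (Example~\ref{ex:pool}).
Second, the theorem determines the bids of users whose inclusion probability tends to zero.
Every bid below the price gives such a user the same limiting payoff, so the limiting game says nothing about her bid.

\paragraph{Our techniques.}
As in~\cite{MB}, we handle the first obstacle by a first-order condition among the bids that are actually used.
The simplification lies in what comes after it.
\begin{enumerate}
\item \emph{We compare allocations instead of prices.}
A change of price moves all users' allocations in the same direction.
Their total distance from the allocations at a deterministic price is therefore at most the excess demand at that price, which is $O(\sqrt m)$ in a market with $m$ users.
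This needs no lower bound on the slope of demand or on the price.
\item \emph{We bound the rent of losing users in the finite game.}
Suppose demand at a price that is not above the market price falls short of capacity.
However rare this event is, the expected shortfall given the event is at most $\sqrt m$.
Users who bid below that price share only the shortfall, so their average inclusion probability is far smaller than the probability of the event.
The first-order condition and one imitation inequality then force their bids up to their values.
\end{enumerate}

\subsection{Our results}

We prove Theorem~\ref{thm:main} below, which is the theorem of~\cite{MB} with the same hypotheses and conclusions.
We use no result of~\cite{MB}.
The table compares the two proofs.

\begin{center}
\small
\begin{tabular}{p{2.5cm}p{4.9cm}p{4.1cm}}
\toprule
Step & In~\cite{MB} & Here \\
\midrule
PPI limit & Limits of bid quantiles and of convex utilities; convergence of subgradients & Two counts and one pointwise inequality \\[3pt]
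Pay-once price & Weak limit of bid laws; uniform convergence of demand; uniqueness of its root & One variance bound (Lemma~\ref{lem:average}) \\[3pt]
Losing bids & Cram\'er-type asymptotics for triangular arrays, by tilting & One covariance computation (Lemma~\ref{lem:shortfall}) \\[3pt]
All bids vanish & Covariance and truncation argument & No separate case \\[3pt]
Low bids vanish & Rescaled bid laws and a second large-deviation argument & No separate case \\
\bottomrule
\end{tabular}
\end{center}

The proof also gives an explicit finite-market bound on how far losing users bid below value (Proposition~\ref{prop:rent}).
We do not address the other results of~\cite{MB}, such as the Gaussian windows or the interpolating mechanisms.

\subsection{Related work}

The closest work is~\cite{MB}, which contains the only earlier proof we know.
The model and the theorem are theirs.
So are the finite-game ideas that we reprove in Appendix~\ref{app:finite}: the crowding event that forces broadcasting, the on-path first-order condition, and the price-impact weights with their two bounds.
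In Appendix~\ref{app:ppi}, we rearrange their payment bound, their count of bids by rank, and their comparison with a one-route deviation.
The new part is Appendix~\ref{app:limit}, together with the observation that the PPI argument can be run directly at the efficient cutoff.

The threshold form of the proposers' equilibrium on a common list (Lemma~\ref{lem:kernel}) appears in Saraf, Kaklamanis, Wadhwa and Elsheimy~\cite{SKWE}, who take bids as given.
Levy, Weinberg and Zhou~\cite{LWZ} analyze simultaneous first-price auctions with a continuum of users.
For a single seller, Swinkels~\cite{Sw} proves that large pay-as-bid auctions are asymptotically efficient, and Hartline, Shah and vonAllmen~\cite{HSV} study first-price auctions with large supply.
Ordering types by adding incentive inequalities is standard~\cite{My}.

We claim no novelty for Lemma~\ref{lem:shortfall} as a probabilistic fact.
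Its proof is the leave-one-out computation familiar from the Efron--Stein inequality and Stein's method~\cite{ES,Ch}.
Related bounds on binomial tail conditional expectations appear in~\cite{Pe,PR}.

\section{Model}
\label{sec:model}

We use the model of~\cite{MB}.

\paragraph{Preliminaries.}
Each of $n\ge2$ proposers can include $c=c_m$ transactions, where $1\le c<m$.
The $m$ users have independent values with a common atomless distribution $F$.
A user picks, possibly at random, a bid $b\ge0$ and a number of routes $k\in\{0,\dots,n\}$.
Her bid is shown to a uniformly random set of $k$ proposers.
We say she \emph{broadcasts} if $k=n$.
A proposer sees only her own list of transactions and bids.

\paragraph{Payments and proposer revenue.}
Let $K$ be the number of proposers who include a transaction, and let $g\ge0$ be the base fee, which is burnt.
The base fee schedule satisfies $G(0)=0$ and $1\le G(r)\le r$ for $r\ge1$.
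\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Rule & Payoff of a user with value $v$ & Paid to each includer \\
\midrule
PPI & $v\bone_{\{K\ge1\}}-bK-gG(K)$ & $b$ \\
Pay-once & $(v-g-b)\bone_{\{K\ge1\}}$ & $b/K$ \\
\bottomrule
\end{tabular}
\end{center}
A proposer's \emph{receipt} from a transaction is her expected payment for including it.
On every list she maximizes the sum of her receipts, subject to capacity.

\paragraph{Equilibria and limits.}
Equilibria are exact and symmetric.
Users share one strategy, proposers share one policy that ignores users' names,\footnote{Ignoring names only saves notation. Otherwise, read ``some user'' for ``user~1'' in Lemma~\ref{lem:broadcast}, after which Lemma~\ref{lem:kernel} makes on-path play anonymous, and apply Appendix~\ref{app:ppi} to each user separately.} and all players randomize independently.
On the equilibrium path, beliefs are given by Bayes' rule.
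Off the path, they may be any beliefs that random routing makes feasible.
An equilibrium is \emph{atomless} if the law of the bid that a user shows to a given proposer has no atoms.
We consider sequences of atomless equilibria with $m\to\infty$, $n$ fixed and $c_m/m\to\rho\in(0,1)$, and we put $\beta=n\rho$.

\paragraph{Outcomes.}
The net value is $w=v-g$, or $W=V-g$ as a random variable.
Users with $w\le0$ abstain.
Let $U_m(v)$ be the supremum of the payoffs available to value $v$.
For a random user, put $Q_m=\Pr(K\ge1)$, $L_m=\E K$, $D_m=L_m-Q_m$ and $\mu_m=L_m/Q_m$.
``Almost every value'' refers to $F$.
We write $\E[X;A]$ for $\E[X\bone_A]$ and $\log_+z$ for $\max\{0,\log z\}$.

\section{Congested blockspace}

\subsection{The limits of PPI and pay-once}

For $w>0$ and $\lambda\in[0,\infty]$, define
\[
 p_\lambda(w)=\bigl[1-(\lambda/w)^{1/(n-1)}\bigr]_+ .
\]

\begin{theorem}[Endpoint outcomes; Milionis and Babel]
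\label{thm:main}
Consider any sequence of atomless equilibria.

\smallskip\noindent
\textup{(i) PPI.}
Let $0<\beta<\Pr(V>g)$, let $1-F(v^\star)=\beta$, and let $F$ have a positive continuous density near $v^\star$.
For every base fee schedule and every fixed $v\ne v^\star$,
\[
 U_m(v)\to(v-v^\star)_+,\qquad K\mid v\ \Longrightarrow\ \bone_{\{v>v^\star\}} .
\]
If $v>v^\star$, the bids supported at $v$ tend to $v^\star-g$.
Moreover $Q_m,L_m\to\beta$, $D_m\to0$ and $\mu_m\to1$.

\smallskip\noindent
\textup{(ii) Pay-once.}
Let $0<\rho<\Pr(V>g)$.
In every equilibrium of every finite game, atomless or not, almost every user with $w>0$ broadcasts.
Exactly one $t>0$ satisfies $\E[p_t(W);W>0]=\rho$.
Put $p=p_t$.
Almost every $w>0$ uses a single bid $b_m(w)$ in each game of the sequence, and
\[
 K\mid w\ \Longrightarrow\ \Bin(n,p(w)),\qquad
 b_m(w)\to b_*(w):=
 \begin{cases}
 w,&w\le t,\\[2pt]
 \dfrac{t\,n\,p(w)}{1-(1-p(w))^n},&w>t .
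 \end{cases}
\]
\end{theorem}

Part (i) is proved in Appendix~\ref{app:ppi}.
Part (ii) is proved in Appendices~\ref{app:finite} and~\ref{app:limit}.

\subsection{Bids off the equilibrium path}

It is tempting to prove part (ii) by letting type $w$ deviate to the bid $b_*(w)$.
The following example, which the proof does not use, shows that the model does not allow this shortcut.

\begin{example}[Pooling supported by beliefs]
\label{ex:pool}
Under pay-once, take $n=2$ and $W$ uniform on $[1,2]$.
Let every user broadcast the bid $1$, and let proposers choose uniformly on the resulting list.
A proposer who sees $m-1$ bids equal to $1$ and one bid $b\ne1$ believes that $b$ was broadcast and that the other bids reached her alone.
On all other unexpected lists, she believes that every bid reached her alone.

The receipt from the odd bid is then $b/2$, against $1$ for the others, so it is rejected whenever $b<2$.
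Bids of at least $2$ are unprofitable, and dropping a route lowers the inclusion probability.
This is an equilibrium for every $m$, and it does not have the limit in part (ii).
\end{example}

A proof must therefore use atomlessness.
In Appendix~\ref{app:finite}, it guarantees that almost every used bid has other used bids arbitrarily close on both sides.

\section*{AI Methodology}
This paper was written by an AI system. Its proofs have not been machine-checked.

\begin{thebibliography}{99}
\bibitem{Ch} S. Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 305--321, 2007.
\bibitem{ES} B. Efron and C. Stein. The jackknife estimate of variance. \emph{Ann. Statist.} 9, 586--596, 1981.
\bibitem{HSV} J. Hartline, A. Shah and M. vonAllmen. Robust analysis of first-price auctions with large supply. arXiv:2611.10294, 2026.
\bibitem{LWZ} A. Levy, S. M. Weinberg and C. Zhou. Analyzing the economic impact of decentralization on users. arXiv:2512.11739, 2025.
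\bibitem{MB} J. Milionis and K. Babel. Bayesian analysis of inclusion transaction fee mechanisms with multiple concurrent proposers. arXiv:2610.26570, 2026.
\bibitem{My} R. B. Myerson. Optimal auction design. \emph{Math. Oper. Res.} 6, 58--73, 1981.
\bibitem{Pe} C. Pelekis. Lower bounds on binomial and Poisson tails: an approach via tail conditional expectations. arXiv:1609.06651, 2016.
\bibitem{PR} C. Pelekis and J. Ramon. A lower bound on the probability that a binomial random variable is exceeding its mean. arXiv:1604.06283, 2016.
\bibitem{SKWE} A. Saraf, I. Kaklamanis, S. Wadhwa and F. Elsheimy. Price of censorship: censorship resistance and throughput under rational concurrent proposers. AFT 2026; arXiv:2607.16995.
\bibitem{Sw} J. M. Swinkels. Efficiency of large private value auctions. \emph{Econometrica} 69, 37--68, 2001.
\end{thebibliography}

\appendix

\section{Counting bids and the PPI limit}
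\label{app:ppi}

Put $w^\star=v^\star-g>0$ and $u_m(w)=U_m(g+w)$.
We use the density assumption only to ensure that $\Pr(W>w)$ is above $\beta$ for $w<w^\star$ and below $\beta$ for $w>w^\star$.

Let $\alpha_m(b)$ be the probability that a given user shows a given proposer a bid above $b$.
It is continuous in $b$ by atomlessness.
Let $q_m(b)$ be the probability that a contacted proposer includes the bid $b$.
Under PPI, proposers take the highest bids whatever they believe, so for $b>0$,
\[
 q_m(b)=h_m(\alpha_m(b)),\qquad\text{where } h_m(a)=\Pr\{\Bin(m-1,a)<c_m\}.
\]
The function $h_m$ is nonincreasing.
By the law of large numbers, $h_m(a)\to1$ for $a<\rho$ and $h_m(a)\to0$ for $a>\rho$.

For an action $(b,k)$, write $s=\Pr(K\ge1)$ and $\ell=\E K=kq_m(b)\ge s$.
Its payoff is $ws-C$, where $C\ge b\ell$ does not depend on $w$.
With one route, the payoff is exactly $(w-b)q_m(b)$.
Hence $u_m$ is nonnegative, nondecreasing and $1$-Lipschitz, and $u_m(w)/w$ is nondecreasing for $w>0$.

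\begin{proof}[of Theorem~\ref{thm:main}(i)]
\emph{The cutoff type earns nothing: $u_m(w^\star)\to0$.}
Fix $0<\epsilon<w^\star$, and choose $a$ with $\rho<a<\Pr(W>w^\star-\epsilon)/n$.
Suppose that $u_m(w^\star)\ge2\epsilon$ for some $m$ so large that $nh_m(a)<\epsilon/w^\star$.
Then $u_m(w^\star-\epsilon)\ge\epsilon$, so every best response of every type $w>w^\star-\epsilon$ satisfies
\[
 nq_m(b)\ge s\ge u_m(w)/w\ge\epsilon/w^\star>nh_m(a).
\]
Almost all these types therefore submit bids with $\alpha_m(b)\le a$.
So a given user shows a given proposer such a bid with probability at least $\Pr(W>w^\star-\epsilon)/n>a$.
But the set $\{b:\alpha_m(b)\le a\}$ is a half-line $[b_0,\infty)$, and it is hit with probability $\alpha_m(b_0)\le a$.
This is a contradiction.

\smallskip\noindent
\emph{Every bid $z>w^\star$ wins: $q_m(z)\to1$.}
Choose $a$ with $\Pr(W\ge z)/n<a<\rho$, and write $h=h_m(a)$, which is positive and tends to $1$.
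Suppose that $\alpha_m(z)>a$, and choose $z'>z$ with $\alpha_m(z')=a$.
A best response that submits a bid $b>z'$ has $q:=q_m(b)\ge h$.
Its payoff is nonnegative, so $w\ge b>z$.
If it uses $k\ge2$ routes, comparison with one route gives $w-2bq\ge(w-b)q$, and hence $w(1-h)\ge zh$.
Counting one-route and multi-route users separately,
\[
 a=\alpha_m(z')\le\frac{\Pr(W\ge z)}{n}+\Pr\{W(1-h)\ge zh\}.
\]
The last term tends to zero, so this fails for large $m$.
Thus eventually $\alpha_m(z)\le a$ and $q_m(z)\ge h$.

\smallskip\noindent
\emph{Conclusion.}
For every $z>w^\star$,
\[
 (w-z)_+\,q_m(z)\le u_m(w)\le(w-w^\star)_++u_m(w^\star).
\]
The two claims give $u_m(w)\to(w-w^\star)_+$.
Now let $(b,k)$ be any best response of a fixed type $w\ne w^\star$.
Rearranging $u_m(w)\le ws-b\ell$ gives
\begin{multline*}
 \bigl[(w-w^\star)_+-(w-w^\star)s\bigr]+w^\star(\ell-s)+\bigl[nu_m(w^\star)-(w^\star-b)\ell\bigr]\\
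 \le(w-w^\star)_+-u_m(w)+nu_m(w^\star).
\end{multline*}
The first two terms on the left are nonnegative.
So is the third, because type $w^\star$ can bid $b$ on one route, which gives $(w^\star-b)q_m(b)\le u_m(w^\star)$.
The right side tends to zero.
Hence, uniformly over best responses,
\[
 s\to\bone_{\{w>w^\star\}},\qquad \ell-s\to0,\qquad (w^\star-b)\ell\to0 .
\]
Since $\Pr(K\ge2)\le\ell-s$, the first two limits give the limiting law of $K$.
For $w>w^\star$ we have $\ell\to1$, so the third gives $b\to w^\star$.
Bounded convergence over $w$ gives $Q_m\to\beta$ and $D_m\to0$, and the limits of $L_m$ and $\mu_m$ follow.
\qed
\end{proof}

\section{Pay-once: routing, allocation and incentives in the finite game}
\label{app:finite}

Throughout this appendix, $m$ is fixed.

\subsection{Routing}

\begin{lemma}[Broadcasting]
\label{lem:broadcast}
In every equilibrium, atomless or not, almost every user with $w>0$ has positive utility, bids $0<b<w$, and broadcasts.
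\end{lemma}

\begin{proof}
A positive bid has a positive receipt under every belief.
Hence:
\begin{quote}
$(*)$ A proposer who omits a positive bid has filled all $c$ slots with positive bids.
\end{quote}
Fix $w>0$ with $\Pr(W<w)>0$; this holds for almost every positive value.
Suppose first that users with $W<w$ submit positive bids with positive probability.
With positive probability all $m$ users are of this kind, and then someone is included.
So user~1 has a type below $w$ with a best response that sometimes succeeds, and copying it gives type $w$ positive utility.
In the remaining case, with positive probability no rival submits a positive bid, and broadcasting $w/2$ gives positive utility.
Thus almost every positive type has positive utility, which forces $k\ge1$ and $b<w$.

Next, suppose that one of the following classes of actions has positive probability:
\[
 \{b>0,\ k\text{ routes}\}\ \text{ for some }1\le k<n,\qquad
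 \{b=0,\ k\text{ routes}\}\ \text{ for some }1\le k\le n .
\]
With positive probability, all users act in this class and reach the same $k$ proposers, and these proposers make the same selection from their identical lists.
Since $c<m$, some user is then left out.
So the event $E$ that all this happens and user~1 is left out has positive probability.

Let user~1 deviate whenever her action is in the class.
For the first class, she broadcasts the same bid.
Her original recipients see unchanged lists, and on $E$ a new recipient sees only her bid and includes it.
For the second class, she broadcasts a small bid $\epsilon>0$.
By $(*)$, a proposer who included her zero bid saw fewer than $c$ positive bids, and so now includes her.
On $E$ hers is the only positive bid, so she is included there too.

In both cases she is still included whenever she was before, and she gains $\E[W_1-b;E]>0$.
The extra cost is zero in the first case and at most $\epsilon$ in the second.
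This contradicts equilibrium.
\qed
\end{proof}

\subsection{The proposer allocation}

For $x\in[0,1]$, define
\[
 S(x)=1-(1-x)^n,\qquad H(x)=\frac1n\sum_{j=0}^{n-1}(1-x)^j,\qquad \psi(x)=-\frac{H(x)}{H'(x)} .
\]
The function $H$ decreases from $1$ to $1/n$, and $S(x)=nxH(x)$.
Differentiating this identity, and using $nH\in[1,n]$ and $-nH'\in[1,n^2]$, we get
\begin{equation}
\label{eq:psi}
 S+S'\psi=nH\psi,\qquad n^{-2}\le\psi\le n .
\end{equation}
Define the demand curve
\[
 P(z)=0\ \ (z\le1),\qquad P(z)=H^{-1}(1/z)\ \ (1<z<n),\qquad P(z)=1\ \ (z\ge n).
\]
On $(1,n)$ we have $zP'(z)=\psi(P(z))$.
So $P$ is nondecreasing, and it is $n$-Lipschitz as a function of $\log z$.

Record an abstention as a zero bid.
For a list $(b_1,\dots,b_m)$ with $N$ positive entries, continuity gives a price $\Lambda>0$ such that
\begin{equation}
\label{eq:clear}
 x_j=P(b_j/\Lambda),\qquad \sum_j x_j=\min\{c,N\}.
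\end{equation}
Each term is monotone in $\Lambda$, so the vector $x$ does not depend on which such price is chosen.
If $N\le c$, then $x_j=1$ for every positive bid.

\begin{lemma}[Allocation on the path]
\label{lem:kernel}
For almost every equilibrium list, the number of copies of transaction $j$ has conditional law $\Bin(n,x_j)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:broadcast}, all proposers see the same list and know it.
They select independently, with common marginals $x'_j$.
The receipt from $j$ is
\[
 b_j\,\E\frac1{1+\Bin(n-1,x'_j)}=b_jH(x'_j).
\]
If $N\le c$, every positive bid is included.
Otherwise each proposer takes $c$ highest receipts.
Let $\Lambda$ be the $c$-th highest.
Then $x'_j>0$ implies $b_jH(x'_j)\ge\Lambda$, and $x'_j<1$ implies $b_jH(x'_j)\le\Lambda$.
These conditions say that $x'_j=P(b_j/\Lambda)$, so $x'=x$.
\qed
\end{proof}

Let $I=\{j:0<x_j<1\}$.
Define the price-impact weights $\omega_j=\psi(x_j)/\sum_{i\in I}\psi(x_i)$ for $j\in I$, and $\omega_j=0$ otherwise.
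Because $\sum_jx_j$ is an integer, $I$ is never a singleton.
With~\eqref{eq:psi}, this gives
\begin{equation}
\label{eq:omega}
 \sum_j\omega_j\le1,\qquad 1-\omega_j\ge\frac1{2n^3}.
\end{equation}

\begin{lemma}[Response to one bid]
\label{lem:derivative}
Fix $b_2,\dots,b_m$, and let user~1 bid $b>0$ in~\eqref{eq:clear}.
Then $x_1$ is nondecreasing and $n$-Lipschitz in $\log b$, and for all but finitely many $b$,
\[
 b\,\frac{\partial S(x_1)}{\partial b}=(1-\omega_1)\,S'(x_1)\,\psi(x_1)\,\bone_{\{x_1>0\}} .
\]
\end{lemma}

\begin{proof}
If fewer than $c$ rivals bid positively, then $x_1\equiv1$, and both sides vanish because $S'(1)=0$.
Otherwise, for $\xi\in(0,1)$, let $\Lambda(\xi)$ solve $\sum_{j>1}P(b_j/\Lambda)=c-\xi$.
Since $c-\xi$ is not an integer, some rival's term is strictly between $0$ and $1$, and the sum is strictly decreasing in $\Lambda$ there.
So $\Lambda(\xi)$ is unique, continuous and increasing.
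Apart from finitely many points it is continuously differentiable, with $(\log\Lambda)'=1/\Sigma$, where $\Sigma=\sum_{j\in I\setminus\{1\}}\psi(x_j)$.

The bid $b=\Lambda(\xi)/H(\xi)$ yields $x_1=\xi$, and
\[
 \frac{d\log b}{d\xi}=\frac1\Sigma+\frac1{\psi(\xi)}=\frac1{(1-\omega_1)\psi(\xi)}\ge\frac1n .
\]
These bids fill an interval, on which we invert this relation.
Below the interval, the price $\Lambda(0+)$ solves~\eqref{eq:clear} with $x_1=0$.
Above it, $\Lambda(1-)$ solves~\eqref{eq:clear} with $x_1=1$.
In these two ranges both sides of the formula vanish.
\qed
\end{proof}

\subsection{User incentives}

From now on the equilibrium is atomless.
Let $B_1,\dots,B_m$ be the i.i.d.\ equilibrium bids.
For $b>0$, let $\E_b$ and $\Pr_b$ refer to the list $(b,B_2,\dots,B_m)$, and put
\[
 \sigma(b)=\E_b\,S(x_1).
\]
For an unused bid, $\sigma(b)$ need not be the actual inclusion probability, and we never assume that it is.

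\begin{lemma}[First-order condition]
\label{lem:foc}
Almost every positive net value is \emph{regular}, in the following sense.
A regular type $w$ broadcasts a single bid $b=b_m(w)\in(0,w)$, which is nondecreasing in $w$ and has $\sigma(b)>0$.
Her number of copies is a $\Pr_b$-mixture of the laws $\Bin(n,x_1)$.
She maximizes $(w-b')\sigma(b')$ over the bids $b'$ of regular types, and
\begin{equation}
\label{eq:foc}
 w\,\sigma(b)=(w-b)\,\E_b\bigl[S(x_1)+(1-\omega_1)S'(x_1)\psi(x_1);\ x_1>0\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, there is a set $\mathcal B$, containing almost every positive equilibrium bid, with the following property.
For each $b\in\mathcal B$, the conclusions of Lemmas~\ref{lem:kernel} and~\ref{lem:derivative} hold $\Pr_b$-almost surely.
For the second lemma this uses atomlessness, since each rival list excludes only finitely many bids.
Broadcasting $b\in\mathcal B$ therefore pays exactly $(w-b)\sigma(b)$.
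The Lipschitz bound lets us differentiate under the expectation at $b\in\mathcal B$:
\[
 b\,\sigma'(b)=\E_b\bigl[(1-\omega_1)S'(x_1)\psi(x_1);\ x_1>0\bigr].
\]
A set of reals has only countably many points that are isolated in it from one side.
So for almost every equilibrium pair $(w,b)$ with $w>0$, the bid $b$ lies in $\mathcal B$, is a two-sided limit of points of $\mathcal B$, and maximizes $(w-\cdot)\sigma(\cdot)$ on $\mathcal B$.
By Lemma~\ref{lem:broadcast}, we may also assume $0<b<w$ and $\sigma(b)>0$.
The derivative of the payoff must vanish at $b$, so $\sigma(b)=(w-b)\sigma'(b)$.
Multiplying by $b$ and adding $(w-b)\sigma(b)$ gives~\eqref{eq:foc}.

Take two such pairs $(w,b)$ and $(w',b')$ with $w<w'$.
Adding their incentive inequalities gives $\sigma(b')\ge\sigma(b)>0$.
If $b'<b$, type $w$ would strictly prefer $b'$.
So the bid sets of different types are ordered, and all but countably many of them are singletons.
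The countably many exceptional types have probability zero.
\qed
\end{proof}

\section{Pay-once: second moments and the limit}
\label{app:limit}

Take $m$ so large that $c/m<\Pr(W>0)$.
For a price $z>0$, define the demand
\[
 X_z=\sum_{j=1}^mP(B_j/z).
\]
It is a sum of independent variables in $[0,1]$.
Its mean moves continuously from $m\Pr(W>0)$ to $0$ as $z$ increases.
Choose any deterministic $\lambda_m>0$ with $\E X_{\lambda_m}=c$.

\subsection{Price taking on average}

\begin{lemma}[Average influence]
\label{lem:average}
We have $\E|x_1-P(B_1/\lambda_m)|\le m^{-1/2}$ and $\E\omega_1\le m^{-1}$.
\end{lemma}

\begin{proof}
The differences $x_j-P(B_j/\lambda_m)$ are all nonnegative if $\Lambda\le\lambda_m$, and all nonpositive otherwise.
Since $X_{\lambda_m}\le N$,
\[
 \sum_j|x_j-P(B_j/\lambda_m)|=|\min\{c,N\}-X_{\lambda_m}|\le|c-X_{\lambda_m}| .
\]
The variance of $X_{\lambda_m}$ is at most $m$, so the right side has mean at most $\sqrt m$.
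Also $\sum_j\omega_j\le1$.
Both claims follow by exchangeability.
\qed
\end{proof}

\subsection{The rent of losing users}

\begin{lemma}[Conditional shortfall]
\label{lem:shortfall}
If $X=Y_1+\dots+Y_m$ with independent $Y_j\in[0,1]$, then
\[
 \E(c-X)_+\le\bigl[(c-\E X)_++\sqrt m\,\bigr]\Pr(X<c).
\]
\end{lemma}

\begin{proof}
Let $Z=(c-X)_+$ and $d=(c-\E X)_+$, and assume $\Pr(Z>0)>0$.
Let $Z_j$ be $Z$ with $Y_j$ replaced by $1$.
Then $Z_j$ is independent of $Y_j$, and $0\le Z-Z_j\le\bone_{\{Z>0\}}$.
Since $Z^2=Z(c-X)$,
\[
 \E Z^2=(c-\E X)\,\E Z+\sum_j\E\bigl[(Z-Z_j)(\E Y_j-Y_j)\bigr]\le d\,\E Z+m\Pr(Z>0).
\]
By Jensen's inequality, $e=\E[Z\mid Z>0]$ satisfies $e^2\le de+m$.
Hence $e\le d+\sqrt m$.
\qed
\end{proof}

\begin{proposition}[Finite rent bound]
\label{prop:rent}
Every regular type $w$, with $b=b_m(w)$, satisfies
\[
 (w-b)\,\E\bigl[(W-b)_+;\,W<w\bigr]\le2n^6w^2\,\delta,\qquad
 \text{where }\ \delta=m^{-1/2}+n\log_+\frac b{\lambda_m}.
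\]
\end{proposition}

\begin{proof}
Put $\theta=\Pr_b(x_1>0)$.
We compare $\theta$ and $\sigma(b)$ in two ways.

\smallskip\noindent
\emph{Lower bidders share the shortfall.}
On every list,
\[
 \sum_{j:\,B_j\le b}x_j\le(c-X_b)_+ .
\]
Indeed, if $\Lambda\ge b$ the left side is zero.
If $\Lambda<b$, every difference $x_j-P(B_j/b)$ is nonnegative, the differences sum to at most $c-X_b$, and $P(B_j/b)=0$ when $B_j\le b$.

Moreover, $\Pr(X_b<c)\le\theta$.
To see this, suppose that the list $(b,B_2,\dots,B_m)$ has $x_1=0$.
Then it has more than $c$ positive bids and its price satisfies $\Lambda\ge b$, so $c=\sum_{j>1}P(B_j/\Lambda)\le X_b$.

The Lipschitz bound on $P$ gives $(c-\E X_b)_+\le mn\log_+(b/\lambda_m)$.
Using $S(x)\le nx$, exchangeability and Lemma~\ref{lem:shortfall}, we obtain
\begin{equation}
\label{eq:upper}
 \E[S(x_1);\,B_1\le b]\le\frac nm\,\E(c-X_b)_+\le n\delta\theta .
\end{equation}

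\noindent
\emph{Lower types can imitate.}
A regular type $w'<w$ bids some $b'\le b$, and
\[
 w\,\sigma(b')\ge(w'-b')\,\sigma(b')\ge(w'-b)_+\,\sigma(b).
\]
Integrating over $w'$ and applying~\eqref{eq:upper} gives
\begin{equation}
\label{eq:imitate}
 \sigma(b)\,\E\bigl[(W-b)_+;\,W<w\bigr]\le nw\,\delta\,\theta .
\end{equation}

\noindent
\emph{The first-order condition.}
By~\eqref{eq:psi} and~\eqref{eq:omega}, the integrand in~\eqref{eq:foc} is at least $nH(x_1)\psi(x_1)/(2n^3)\ge1/(2n^5)$.
So $(w-b)\theta\le2n^5w\,\sigma(b)$.
Multiply~\eqref{eq:imitate} by $w-b$, substitute this bound, and cancel $\sigma(b)>0$.
\qed
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[of Theorem~\ref{thm:main}(ii)]
Lemmas~\ref{lem:broadcast} and~\ref{lem:foc} give broadcasting and pure bids.
The map $\lambda\mapsto\E[p_\lambda(W);W>0]$ is continuous on $[0,\infty]$, runs from $\Pr(W>0)$ to $0$, and is strictly decreasing while it is positive.
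So it equals $\rho$ at exactly one point $t$, and $0<t<\infty$.

Let $\Omega$ be the set of $w>0$ that are regular in every game of the sequence and for which both $(w-\epsilon,w)$ and $(w,w+\epsilon)$ have positive probability for all $\epsilon>0$.
Since $F$ is atomless, $\Omega$ contains almost every positive net value.
For $w\in\Omega$, put
\[
 y_m(w)=P\bigl(b_m(w)/\lambda_m\bigr).
\]
Start from an arbitrary subsequence.
By compactness and Lemma~\ref{lem:average}, it has a further subsequence along which $\lambda_m\to\lambda\in[0,\infty]$ and
\begin{equation}
\label{eq:taking}
 \E_{b_m(w)}\bigl[\,|x_1-y_m(w)|+\omega_1\bigr]\to0
\end{equation}
for all $w$ in a set $\Omega'\subseteq\Omega$ of full measure.
Fix $w\in\Omega'$, and let $(b,y)\in[0,w]\times[0,1]$ be any limit point of $(b_m(w),y_m(w))$ along this subsequence.

\smallskip\noindent
\emph{Excluded types: $y=0$.}
By the definition of $P$, we have $\log_+(b_m(w)/\lambda_m)\to0$, so $b\le\lambda$.
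Proposition~\ref{prop:rent} gives $(w-b)\,\E[(W-b)_+;W<w]=0$.
If $b<w$, both factors would be positive, because $w\in\Omega$.
Hence $b=w\le\lambda$.

\smallskip\noindent
\emph{Served types: $y>0$.}
By~\eqref{eq:taking} and bounded convergence, \eqref{eq:foc} becomes
\[
 wS(y)=(w-b)\bigl[S(y)+S'(y)\psi(y)\bigr].
\]
By~\eqref{eq:psi} and $S'(y)=n(1-y)^{n-1}$, this says that $bH(y)=w(1-y)^{n-1}$.
The definition of $P$ gives $\lambda\le bH(y)$, with equality if $y<1$.
If $y=1$, then $bH(y)=0$, so equality holds again.
Hence
\[
 \lambda=bH(y)=w(1-y)^{n-1}<w .
\]

\noindent
\emph{The price.}
In both cases $y=p_\lambda(w)$, so $y_m\to p_\lambda$ on $\Omega'$.
The choice of $\lambda_m$ gives $\E[y_m(W);W>0]=c_m/m\to\rho$.
By bounded convergence, $\lambda=t$.
The two cases now give $b=w$ for $w\le t$ and $b=t/H(p(w))$ for $w>t$.
Since $S(x)=nxH(x)$, this is $b=b_*(w)$.
So along the subsequence, every $w\in\Omega'$ satisfies
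\begin{equation}
\label{eq:final}
 b_m(w)\to b_*(w),\qquad x_1\bigl(b_m(w),B_2,\dots,B_m\bigr)\to p(w)\ \text{ in probability}.
\end{equation}

\noindent
\emph{The whole sequence.}
Both quantities on the left of~\eqref{eq:final} are nondecreasing in $w\in\Omega$, by Lemmas~\ref{lem:derivative} and~\ref{lem:foc}.
Both limits are continuous in $w$, and every point of $\Omega$ is approached from both sides by points of $\Omega'$.
Squeezing extends~\eqref{eq:final} to all of $\Omega$.
The set $\Omega$ and the limits do not depend on the subsequence, so~\eqref{eq:final} holds on $\Omega$ along the whole sequence.
Finally, given $w$, the count $K$ is a mixture of the laws $\Bin(n,x_1)$, so it converges in distribution to $\Bin(n,p(w))$.
\qed
\end{proof}

\end{document}
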